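# Sliding Phases via Nonresonant Magnetic Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a parallel magnetic field can decouple a stack of XY layers throughout their Kosterlitz-Thouless phase, without gradient couplings, if the flux per layer varies aperiodically. Within the renormalization group, a uniform or periodic field can at best halve the decoupling temperature. A generic helical field lowers it to zero, as does a uniform field with an arbitrarily weak quasiperiodic modulation of the layer spacing. For spin-wave layers with Josephson coupling $J$ we prove more, uniformly in the system size: coarse-grained phase correlations are those of independent layers out to distances $J^{-M}$, for every $M$. We also apply the mechanism to coupled Luttinger liquids.

## I. Introduction

The idea that a magnetic field might keep a layered superconductor two-dimensional goes back to Efetov [1]. A parallel field makes the Josephson coupling oscillate in space, and he argued that each layer would then retain its own Kosterlitz-Thouless (KT) phase. Korshunov and Larkin [2] found the flaw: products of Josephson couplings contain terms that do not oscillate, and these lock the layers. O'Hern, Lubensky and Toner [3] later obtained sliding phases from strong interlayer gradient couplings, and quantum analogs followed [4,5]. Sondhi and Yang [6] combined the two mechanisms. They showed that a uniform field enlarges the sliding phase by removing the "charged" Josephson operators, which oscillate. The "neutral" operators survive and set the phase boundary.

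These analyses test restricted sets of operators, and the more complete tests [5,7] find sliding only very near a zero of the stiffness. Plamadeala, Mulligan and Nayak [8] achieved stability against all operators, using 23 channels per wire and specially chosen interactions. Randomly layered superfluids have a different kind of sliding regime, with long-range order carried by rare regions [9]. Whether the renormalization group (RG) predictions for clean stacks survive at finite coupling has been disputed [10].

Our aim is to remove the neutral operators as well. They exist because the flux repeats from layer to layer, and suitable aperiodic patterns leave none. This restores Efetov's scenario for ordinary layers with nearest-neighbor Josephson coupling. Related ideas are the frustration of interlayer coupling by periodically stacked stripes [11] and the treatment of small denominators in quasiperiodic Luttinger liquids [12].

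Section II finds the limit of what a periodic field can do and then constructs the aperiodic patterns. Section III proves a nonperturbative decoupling theorem. Section IV treats smectic metals, and Section V states what remains open.

## II. Sliding XY Phases in Modulated Parallel Fields

In the notation of Refs. [3,6], the fixed points are

$$H_S=\frac K2\sum_{nn'}f_{n-n'}\int d^2r\,\nabla\theta_n\cdot\nabla\theta_{n'},$$

where the Fourier transform $f(k)$ is continuous and positive. Independent layers have $f=1$. Vortex patterns $\sigma_n$ and Josephson patterns $s_n$ have dimensions

$$\Delta_v=\frac{\pi K}{T}\int\frac{dk}{2\pi}f(k)|\sigma(k)|^2,\qquad 
\Delta_J=\frac{T}{4\pi K}\int\frac{dk}{2\pi}\frac{|s(k)|^2}{f(k)} .\tag{1}$$

Below a temperature $T_{KT}>0$, every operator carrying vorticity is irrelevant.

Call the gap between layers $n$ and $n+1$ link $n$. Let it have width $a_n$ and carry a parallel field $\mathbf B_n$; we neglect screening. In a gauge with only $A_z$, the invariant phase difference is $\theta_{n+1}-\theta_n-\mathbf q_n\cdot\mathbf r$. Here $\mathbf q_n$ is $\mathbf B_n$ rotated by $90^\circ$ and multiplied by $2ea_n/\hbar c$. A general Josephson operator moves $t_n$ pairs across link $n$ and has the form

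$$\cos\Big[\sum_n s_n\theta_n-\mathbf Q\cdot\mathbf r\Big],\qquad s_n=t_{n-1}-t_n,\qquad \mathbf Q=\sum_nt_n\mathbf q_n .$$

It is neutral if $\mathbf Q=0$. We adopt the criterion of Ref. [6], but admit all operators. Thus $T_d$ is the supremum of the temperatures at which some neutral operator with $s\ne0$ is relevant, and the sliding phase is $T_d<T<T_{KT}$.

**Uniform and periodic fields:** *If $\mathbf q_{n+P}=\mathbf q_n$ for some $P$, then for every $f$,*

$$T_d(B)\ge \tfrac12T_d(0).\tag{2}$$

Take any pattern $s$. Its translate by $jP$ layers has the same $\mathbf Q$, so the difference of the two is neutral. This difference has dimension

$$2\Delta_J[s]-\frac{T}{2\pi K}\int\frac{dk}{2\pi}\frac{|s(k)|^2\cos(jPk)}{f(k)},$$

which tends to $2\Delta_J[s]$ as $j\to\infty$ by the Riemann-Lebesgue lemma. This proves (2).

The bound is attained for $f=1$ in a uniform field. Indeed $\sum s_n^2$ is even, and the two-layer operators, for which it equals 2, are charged. The neutral pattern $(1,-1,-1,1)$ has $\sum s_n^2=4$, so it is more relevant than the pattern $(1,-2,1)$ used in Ref. [6]. (Four-layer operators also matter in zero field [7].) Hence $T_d(B)=2\pi K=4T_{KT}$, and no periodic field decouples ordinary layers at weak coupling. This does not bear on the two-dimensional regimes reported at finite coupling [13].

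**Nonresonant fields:** Let $d_N$ be the infimum of $|\sum t_n\mathbf q_n|$ over nonzero integer patterns $t$ that occupy at most $N$ consecutive links and have $\sum|t_n|\le N$. We call the flux *nonresonant* if $d_N>0$ for every $N$. Here are two bounded examples.

(i) *A helix*, $\mathbf q_n=q(\cos n\omega,\sin n\omega)$, with $e^{i\omega}$ transcendental. This excludes only countably many angles. We have $|\mathbf Q|=q|\sum t_ne^{in\omega}|$, which is nonzero and unchanged when $t$ is translated. Only finitely many values enter $d_N$, so $d_N>0$.

(ii) *A sawtooth*, $\mathbf q_n=q\,\hat x\,e^{\gamma\{n\alpha\}}$. Here $\{\cdot\}$ is the fractional part, $\alpha$ is a real algebraic irrational, and $\gamma\neq0$ is rational and as small as we like. A uniform field produces this pattern if the spacings $a_n$ are modulated.

For $0\le p<N$, write $\{(j+p)\alpha\}=\{j\alpha\}+p\alpha-m_p$, with integers $|m_p|\le N|\alpha|+1$. A pattern starting on link $j$ then has

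$$|\mathbf Q|=q\,e^{\gamma\{j\alpha\}}\Big|\sum_{p}t_{j+p}\,e^{\gamma(p\alpha-m_p)}\Big| .$$

By the Lindemann-Weierstrass theorem [14], exponentials of distinct algebraic numbers are linearly independent over the rationals. The last sum is therefore nonzero. It takes finitely many values at fixed $N$, and the prefactor is at least $qe^{-|\gamma|}$. Again $d_N>0$.

A nonresonant flux leaves no neutral operator. *For every $f$, including $f=1$, we therefore have $T_d=0$, and the sliding phase fills $0<T<T_{KT}$.*

**Small denominators:** Discarding infinitely many charged operators needs a check, because their wavevectors accumulate at zero. A coupling $V_s$ with $\Delta_J<2$ grows until the length scale reaches $1/|\mathbf Q|$. In units of the cutoff, its peak value is at most $|V_s|\max(1,|\mathbf Q|^{-2})$. By (1), all operators with $\Delta_J\le2$ satisfy $\sum s_n^2\le S$ for some integer $S\ge2$ depending on $T/K$ and $f$.

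*For almost every helix angle there is a $c>0$ such that each of these operators, if it spans $R$ layers, obeys*

$$|\mathbf Q|\ge c\,R^{-S(S+2)} .\tag{3}$$

Put $s(\omega)=\sum s_ne^{in\omega}$, so that $|\mathbf Q|\ge q|s(\omega)|/2$. Nazarov's inequality [15] states that a trigonometric polynomial with at most $S$ terms obeys

$$\sum|s_n|\le(C/|E|)^{S-1}\sup_E|s(\omega)|$$

for every set $E$ of normalized measure $|E|>0$, with $C$ an absolute constant. So $|s(\omega)|\le R^{-S(S+2)}$ only on a set of measure at most $CR^{-S-2}$. Up to translation there are at most $(2R+1)^S$ patterns of span $R$, so the total measure is summable over $R$. By the Borel-Cantelli lemma, almost every $\omega$ admits only finitely many exceptional patterns. These have $\mathbf Q\ne0$ by (i), and (3) follows.

Suppose now that the bare couplings are local, $|V_s|\le V_0e^{-\mu R}$. By (3), the sum of all their peak values per layer is at most a constant times $V_0$. The entire linearized flow therefore stays at weak coupling.

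## III. Sliding at Finite Josephson Coupling

We now go beyond the linearized flow, taking $f=1$ and omitting vortices. There are $N_z$ layers, each a square torus of side $L$. Fix a smooth nonincreasing function $\chi$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$, and put $\kappa=T/K$.

Without coupling the layers are independent. Each $\theta_n$ is a uniformly distributed constant angle plus a Gaussian field with covariance

$$\frac{\kappa}{L^2}\sum_{\mathbf p\ne0}\frac{\chi(p)}{p^2}e^{i\mathbf p\cdot\mathbf r}.$$

We write $\langle\cdot\rangle_0$ for these averages. Averages $\langle\cdot\rangle$ in the coupled stack include the Boltzmann weight $e^U$, with

$$U=\sum_nJ_n\int d^2r\,\cos(\theta_{n+1}-\theta_n-\mathbf q_n\cdot\mathbf r),\qquad |J_n|\le J .$$

To respect flux quantization, each $\mathbf q_n$ is rounded to the nearest allowed wavevector.

Let $\ell=J^{-1/8}$, which is much shorter than the zero-field Josephson length. Define the coarse-grained phase $\bar\theta_n$ by multiplying the Fourier modes of $\theta_n$ by $\chi(2\ell p)$. We consider observables

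$$\mathcal O=\exp\Big[i\sum_ac_a\bar\theta_{n_a}(\mathbf r_a)\Big],$$

where the integers $c_a$ sum to zero in each layer. Let $\mathcal O_n$ be $\mathcal O$ shifted by $n$ layers. Sums over $n$ include the shifts that fit in the stack.

**Theorem.** *Let the flux be nonresonant, and fix $\kappa,M,S>0$. There are constants $J_0,A>0$ such that, for all $J\le J_0$, all $L\ge1/J$ and all $N_z$,*

$$\frac1{N_z}\sum_n\left|\frac{\langle\mathcal O_n\rangle}{\langle\mathcal O\rangle_0}-1\right|\le AJ\tag{4}$$

*whenever $\sum|c_a|\le S$ and $|\mathbf r_a-\mathbf r_b|\le J^{-M}$ for all $a,b$.*

A relevant neutral operator generated at order $J^N$ would lock the layers at the length $J^{-N/(2-\Delta_J)}$. The theorem excludes locking at any such length, at every temperature and field strength.

The proof compares the stack with a measure in which the layers slide exactly. Below, $A$ denotes constants independent of $J$, $L$ and $N_z$, and $J$ is taken small. We write $\Omega=N_zL^2$ and $\|\nabla\psi\|^2=\sum_n\int|\nabla\psi_n|^2$. We fix a large integer $G$, chosen at the end, and set $N_0=2G$.

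**Integrating out short distances:** Split $\theta=\varphi+\zeta$ into independent fields. The slow field $\varphi$ has cutoff function $\chi(\ell p)$ and contains the constant angles. The fast field $\zeta$ has $\chi(p)-\chi(\ell p)$, and it does not contribute to $\bar\theta$.

The covariance $\Gamma$ of $\zeta$ is the periodization of $\kappa\int_1^\ell(du/u)F(\mathbf r/u)$, where $F$ is the Schwartz function with Fourier transform $-\chi'(p)/p$. Hence for every $k$,

$$\int d^2r\,|\Gamma(\mathbf r)|(1+r/\ell)^k\le A\ell^2 .\tag{5}$$

Integrating out $\zeta$ gives $\varphi$ the weight $e^W$, with the cumulant expansion

$$W(\varphi)=\sum_{N\ge1}\int d\mu_N(\xi)\,e^{i\varphi(\xi)},\qquad 
d\mu_N=\frac{u_N(\xi)}{N!}\prod_{j=1}^N\frac{J_{n_j}}2e^{-i\tau_j\mathbf q_{n_j}\cdot\mathbf r_j}\,d^2r_j .$$

A cluster $\xi$ consists of $N$ links $n_j$, points $\mathbf r_j$ and signs $\tau_j=\pm1$, all summed over. We have written

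$$\varphi(\xi)=\sum_j\tau_j(\varphi_{n_j+1}-\varphi_{n_j})(\mathbf r_j).$$

The coefficient $u_N$ is the joint cumulant of the variables $e^{iX_j}$, where $X_j=\tau_j(\zeta_{n_j+1}-\zeta_{n_j})(\mathbf r_j)$.

For centered Gaussian $X_j$, the tree-graph inequality [16] bounds $|u_N|$ by $\sum_{\mathcal T}\prod_{ij\in\mathcal T}|\langle X_iX_j\rangle_0|$. The sum runs over the $N^{N-2}$ trees on $N$ points. Each covariance vanishes unless $|n_i-n_j|\le1$, and is at most $2|\Gamma(\mathbf r_i-\mathbf r_j)|$. So a cluster occupies at most $N$ consecutive links.

Let $D=\max_j|\mathbf r_j-\mathbf r_1|$. Integrating along each tree with (5), at fixed $n_1$ and $\mathbf r_1$, gives

$$\int' |d\mu_N|\,(1+D/\ell)^k\le AJ\,(AJ\ell^2)^{N-1},\tag{6}$$

with $A$ independent of $N$. Since $J\ell^2=J^{3/4}$, the series converges. The terms with $N>N_0$ total at most $J^G\Omega$, for every $\varphi$.

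Assign to each remaining cluster the pattern $t_n=\sum_{j:n_j=n}\tau_j$. Let $W_0$ collect the clusters with $t=0$, and $W_{\rm osc}$ the rest. The latter have $|\mathbf Q|\ge\delta\equiv d_{N_0}/2$, because rounding changes $\mathbf Q$ by only $O(J)$. This is the only use of nonresonance.

**Oscillating terms:** These are negligible except where the phase gradient is large. Write $x_+=\max(x,0)$.

*Lemma. Let $\Phi$ be a real function on the torus with Fourier modes $p\le1/\ell$. Let $\mathbf Q$ be an allowed wavevector with $|\mathbf Q|\ge\delta$. For each $k$ there is an $A$ such that*

$$\Big|\int d^2r\,e^{i\Phi-i\mathbf Q\cdot\mathbf r}\Big|\le A\ell^{-k}L^2+A\int d^2r\,(|\nabla\Phi|-\delta/4)_+^2 .$$

To prove it, let $\partial$ be the derivative along $\mathbf Q$, and put $v=\partial\Phi$ and $x=(|v|-\delta/4)_+$. Let $\rho$ be the periodization of $\ell^{-2}(1+r^2/\ell^2)^{-2}$, and put $E=\rho*x^2$. Since $|\partial^j\rho|\le A\ell^{-j}\rho$, we have $|\partial^jE|\le A\ell^{-j}E$.

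The Fourier multiplier $\chi(\ell p/2)$ leaves $v$ unchanged. Thus $\partial^jv$ is the convolution of $v$ with a kernel bounded by $A\ell^{-j}\rho$. By Cauchy-Schwarz, $|\partial^jv|\le A\ell^{-j}(1+\sqrt E)$.

Now put $b=\chi(E)\,\chi(4|v|/3\delta)$. Wherever $b\ne1$, either $E>1/2$ or $x>\delta/8$. Hence $\int(1-b)\le A\int x^2$, which gives the second term of the lemma.

On the support of $b$ we have $|\mathbf Q|-v\ge\delta/4$, and the $j$th derivatives of $b$ and of $(|\mathbf Q|-v)^{-1}$ are $O(\ell^{-j})$. Integrate $\int b\,e^{i\Phi-i\mathbf Q\cdot\mathbf r}$ by parts $k$ times, using

$$e^{i\Phi-i\mathbf Q\cdot\mathbf r}=\frac{i}{|\mathbf Q|-v}\,\partial\, e^{i\Phi-i\mathbf Q\cdot\mathbf r}.$$

This gives the first term and proves the lemma.

Apply the lemma with $k=8G$ to the integral over $\mathbf r_1$ at fixed relative positions, taking $\Phi=\varphi(\xi)$. Then $\nabla\Phi$ is a sum of $2N$ terms $\pm\nabla\varphi_n$. Put $h=\delta/(8N_0)$. Using (6) and including the terms with $N>N_0$, we find for every $\varphi$

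$$|W-W_0|\le AJ^G\Omega+AJ\,\mathcal B(\varphi),\qquad \mathcal B=\sum_n\int d^2r\,(|\nabla\varphi_n|-h)_+^2 .\tag{7}$$

**The sliding measure:** Let $\langle\cdot\rangle_{\rm sl}$ denote averages with $W$ replaced by $W_0$. The functional $W_0$ is real and translation invariant. It is also unchanged when any single layer is rotated.

A cluster with $t=0$ has $N\ge2$. For any real field $\psi$, its $\psi(\xi)$ is a sum of in-plane differences over distances at most $D$. At fixed relative positions, therefore,

$$\int d^2r_1\,\psi(\xi)^2\le AD^2\sum_{|n-n_1|\le N}\int|\nabla\psi_n|^2 .$$

Combining this with (6) gives, for each fixed $k$,

$$\sum_{N\le N_0}\int_{t=0}|d\mu_N|\,(1+D/\ell)^k\,\psi(\xi)^2\le\epsilon\|\nabla\psi\|^2,\qquad \epsilon=AJ^{3/2}.\tag{8}$$

Give the nonzero modes of $\varphi$ the Euclidean norm $\|\nabla\psi\|$. In this norm the Gaussian action has Hessian at least $1/\kappa$. By (8), the Hessian of $W_0$ has norm at most $\epsilon$. The sliding action thus has Hessian at least $1/2\kappa$. (Restoring convexity by one integration step is a known device [17].)

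We use two standard properties of a probability measure with this convexity bound [18].

(a) A function with Lipschitz constant $\Lambda$ has variance at most $2\kappa\Lambda^2$. It deviates from its mean by more than $y$ with probability at most $2e^{-y^2/4\kappa\Lambda^2}$.

(b) Any other probability measure, with relative entropy $\mathcal H$, can be coupled to it with mean squared distance at most $4\kappa\mathcal H$. This is Talagrand's inequality.

Each component of $\nabla\varphi_n(\mathbf r)$ has zero mean in the sliding measure. Its Lipschitz constant is at most $A/\ell$, by Cauchy-Schwarz over the $O(L^2/\ell^2)$ modes. Property (a) gives

$$\langle\mathcal B\rangle_{\rm sl}\le A\Omega\,e^{-h^2\ell^2/A}\le AJ^G\Omega.\tag{9}$$

**Comparison with the true measure:** Let $\mathcal H$ be the entropy of the true law of $\varphi$ relative to the sliding law. Jensen's inequality and (7) give

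$$\mathcal H=\langle W-W_0\rangle-\ln\langle e^{W-W_0}\rangle_{\rm sl}\le AJ^G\Omega+AJ\big(\langle\mathcal B\rangle+\langle\mathcal B\rangle_{\rm sl}\big).$$

Discarding the constant angles can only lower the relative entropy. By (b), we can couple a true field $\varphi$ to a sliding field $\varphi'$ so that

$$\mathcal D\equiv\mathbb E\|\nabla(\varphi-\varphi')\|^2\le4\kappa\mathcal H<\infty .$$

Since $(|\cdot|-h)_+$ has Lipschitz constant 1, we have $\langle\mathcal B\rangle\le2\langle\mathcal B\rangle_{\rm sl}+2\mathcal D$. With (9), this yields $\mathcal D\le AJ^G\Omega+AJ\mathcal D$. For small $J$ the last term can be absorbed, leaving

$$\mathcal D\le AJ^G\Omega .\tag{10}$$

Both $\langle\mathcal O_n\rangle$ and $\langle\mathcal O_n\rangle_{\rm sl}$ are invariant under in-plane translations of $\mathcal O_n$. For the first, a translation is compensated in $U$ by rotations of the layers, which leave $\mathcal O_n$ unchanged. We may therefore average over the position of $\mathcal O_n$.

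The exponent of $\mathcal O_n$ is a sum of at most $S$ in-plane differences over distances at most $J^{-M}$. Coarse-graining does not increase $\|\nabla\psi\|$. Cauchy-Schwarz and (10) then give

$$\frac1{N_z}\sum_n\big|\langle\mathcal O_n\rangle-\langle\mathcal O_n\rangle_{\rm sl}\big|\le SJ^{-M}\sqrt{\mathcal D/\Omega}\le AJ^{G/2-M}.\tag{11}$$

**Correlations in the sliding measure:** Write $\mathcal O_n=e^{iX}$, where $X$ is linear in the nonzero modes of $\varphi$. Let $g_m(\mathbf r)=\langle X\varphi_m(\mathbf r)\rangle_0$. It is nonzero in at most $S$ layers and has zero spatial mean. Its Fourier transform vanishes for $p>1/\ell$ and is bounded by $\kappa S\min(1,J^{-M}p)/p^2$. Summing over $\mathbf p$ gives

$$\|\nabla g\|^2=\kappa\langle X^2\rangle_0\le A\ln(1/J),\qquad |g_m(\mathbf r)-g_m(\mathbf r')|\le A\ln(2+|\mathbf r-\mathbf r'|/\ell).\tag{12}$$

In particular, $\langle\mathcal O\rangle_0=e^{-\langle X^2\rangle_0/2}\ge J^{M_1}$, where $M_1$ depends only on $\kappa$, $M$ and $S$.

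As in the method of McBryan and Spencer [19], shift the contour by $\varphi\to\varphi+ig$. This is allowed because $W_0$ is entire and is bounded along the shift. The result is

$$\langle\mathcal O_n\rangle_{\rm sl}=\langle\mathcal O\rangle_0\,\big\langle e^{W_0(\varphi+ig)-W_0(\varphi)}\big\rangle_{\rm sl}=\langle\mathcal O\rangle_0\,\langle e^{iY+Z}\rangle_{\rm sl}.$$

Here $Y$ is the derivative of $W_0$ along $g$, which is real, and $Z$ is the Taylor remainder.

By (12), clusters in $W_0$ obey $e^{|g(\xi)|}\le A(1+D/\ell)^k$ for some fixed $k$. So (8) gives

$$|Z|\le\sum_{N\le N_0}\int_{t=0}|d\mu_N|\,g(\xi)^2e^{|g(\xi)|}\le A\epsilon\ln(1/J).$$

The mean of $Y$ vanishes, because it is a translation-invariant linear functional of $g$ and each $g_m$ has zero spatial mean. The Lipschitz constant of $Y$ is at most $\epsilon\|\nabla g\|$, so (a) gives $\langle|Y|\rangle_{\rm sl}\le A\epsilon\sqrt{\ln(1/J)}$. Therefore

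$$|\langle\mathcal O_n\rangle_{\rm sl}/\langle\mathcal O\rangle_0-1|\le AJ .$$

Choosing $G\ge2(M+M_1+1)$ in (11) completes the proof of (4). ∎

**Order parameters:** The theorem also bounds long-range order in the infinite system. For any fixed integer pattern $s\ne0$ and allowed wavevector $\mathbf k$, define

$$\Psi^2=\frac1{N_z}\sum_n\Big\langle\Big|\frac1{L^2}\int d^2r\,e^{i\sum_ps_p\bar\theta_{n+p}(\mathbf r)-i\mathbf k\cdot\mathbf r}\Big|^2\Big\rangle .$$

The average over the torus is an average of averages over squares of side $R=J^{-M}/2$. By Cauchy-Schwarz, $\Psi^2$ is at most the corresponding quantity for such a square.

For large $L$, the free correlator in the square is at most $A(1+r/\ell)^{-\eta_s}$, where $\eta_s=\kappa\sum s_p^2/2\pi$. Equation (4) then gives $\Psi^2\le A(R/\ell)^{-\min(1,\eta_s)}$. Since $M$ is arbitrary, *as $L\to\infty$ each of these order parameters is smaller than any power of $J$, uniformly in $\mathbf k$ and $N_z$.*

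## IV. Smectic Metals in Modulated Transverse Fields

Consider the spin-gapped array of Refs. [4,6], with Luttinger function $w(k)=K_0(1+\lambda\cos k)$. It is convenient to write $\lambda=2u/(1+u^2)$ with $|u|<1$, so that $w=K_0|1+ue^{ik}|^2/(1+u^2)$. An operator with pair-hopping pattern $s$ and $2k_F$ backscattering pattern $m$ has dimension

$$\Delta=\frac12\int\frac{dk}{2\pi}\Big[w\,|s(k)|^2+\frac{|m(k)|^2}{w}\Big].$$

**Uniform field.** Reference [6] finds a smectic region by retaining nearest-neighbor couplings and their immediate descendants. That region does not survive when all operators are admitted.

The neutral pair-hopping pattern $s=(1,0,-1,0,-1,0,1)$ has $\Delta=2K_0$, so it is relevant for $K_0<1$. The density-wave pattern $m=(1,0,-1)$, whose importance was noted in Ref. [5], has $\Delta=(1+u^2)/K_0$. It is relevant for $K_0\ge1$. One of the two is thus always relevant.

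**Nonresonant field.** Let the flux between neighboring chains follow the sawtooth (ii). Every operator with $m=0$ and $s\neq0$ is then charged.

If $m\ne0$, translate it so that $m(z)=\sum m_jz^j$ is a polynomial with $m_0\ne0$. The power series of $m(z)/(1+uz)$ begins with the nonzero integer $m_0$. Parseval's identity gives $\Delta\ge(1+u^2)/2K_0$, whatever the momentum of the operator.

By the criterion of Section II, the smectic metal is therefore stable against operators of every order when

$$K_0<\frac{1+u^2}{4}.$$

This includes chains with no interchain forward scattering at all. For those, pair hopping is described by the model of Section III, with imaginary time as one coordinate and $\kappa=2\pi K_0$. The theorem then applies directly.

## V. Summary

A uniform field removes the charged Josephson operators, but the neutral ones limit its effect on $T_d$ to a factor of two. A nonresonant flux removes them all. It extends the sliding phase to the whole KT range, with no gradient couplings and no tuning toward an instability.

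These results hold at two levels of rigor. The phase diagrams, including the treatment of vortices, rest on the linearized RG criterion used in Refs. [3–7]. We have controlled the small denominators of that criterion for almost every helix, but not for the sawtooth. The theorem of Section III holds at finite coupling for both patterns and in arbitrarily large systems, but it omits vortices. It leaves open locking at lengths beyond every power of $1/J$, and we have not proved that the order parameters vanish exactly.

The most direct test would compare two superconducting superlattices in the same uniform parallel field, one periodic and one with spacer thicknesses following (ii). Interlayer locking should be strongly suppressed in the second. Helical flux could instead be supplied by magnetic spacers. Incommensurate helical order has been reported in Ni-doped RbEuFe$_4$As$_4$ [20], although screening and exchange effects would have to be included for that material.
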